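\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{result}{Result}[section]
\newtheorem{lem}[result]{Lemma}
\newtheorem{cor}[result]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[result]{Remark}

\DeclareMathOperator{\disc}{disc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}

\title{Unavoidable monochromatic runs in the integer lattice\\ grow at most polylogarithmically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that $\Z^d$ has a two-coloring in which no line contains more than $(\log d)^{3+o(1)}$ consecutive lattice points of the same color. The standard probabilistic argument gives only $O(d\log d)$. We also determine, up to logarithmic factors, the discrepancy of runs of $k$ consecutive collinear lattice points for $k\le 2^{d-2}$, and the least density of a periodic set that meets all such runs.
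\end{abstract}

\section{Introduction}\label{sec:intro}

A {\it $k$-segment} in $\Z^d$ is a sequence of $k$ consecutive lattice points on a line. Equivalently, it is an arithmetic progression $x,x+v,\ldots,x+(k-1)v$ whose difference $v$ is {\it primitive}, meaning that its coordinates have greatest common divisor one. Let $L(d)$ be the least integer $\ell$ such that some two-coloring of $\Z^d$ has no monochromatic $(\ell+1)$-segment. By van der Waerden's theorem, every two-coloring of $\Z^d$ has arbitrarily long monochromatic progressions. Their differences need not be primitive, however, and $L(d)$ is finite for every $d$.

This coloring problem was studied by Dumitrescu and Radoi\v{c}i\'c \cite{DR}, who showed that $L(2)\le 3$. A related line of work, begun by Carpi \cite{Carpi} and continued by Kao, Rampersad, Shallit, and Silva \cite{KRSS}, asks for colorings of the lattice in which the word read along every line avoids repetitions.

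In high dimension the problem is tied to the Hales--Jewett theorem \cite{HJ}. Every combinatorial line in $\{1,\ldots,k\}^d$ is a $k$-segment, so $L(d)\to\infty$, and Shelah's bound \cite{Shelah} gives an explicit but extremely slow rate. For an upper bound, let $q$ be a power of two with $k\le q<2k$, and color $(\Z/q\Z)^d$ at random. Each $k$-segment reduces to $k$ distinct points modulo $q$, and there are at most $q^{2d}$ possible reductions. A union bound therefore gives $L(d)=O(d\log d)$. We know of no better bound in the literature.

We prove that $L(d)$ grows more slowly than every power of $d$, and in fact at most polylogarithmically. In other words, two colors suffice to avoid monochromatic $k$-segments in all dimensions up to $2^{k^{1/3-o(1)}}$.

\begin{thm}\label{thm:runs}
We have $L(d)=O\big((\log d)^3(\log\log d)^6\big)$ as $d\to\infty$.
\end{thm}

The main ingredient is Lemma~\ref{lem:poly}. It provides a single integer polynomial $F$ in $d$ variables, of degree $D=(\log d)^{1+o(1)}$, whose value has an even denominator at every rational point that has an even denominator in some coordinate. Evaluating $F$ at the midpoint of two consecutive points of a segment shows that its restriction to the segment is far from constant in the $2$-adic sense. We then color $x$ according to the residue of $F(x)$ modulo a power of two. The union bound now runs over polynomials in one variable instead of over segments, and so it depends on the dimension only through $D$.

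The construction of $F$ rests on an idea of Arkhipov and Karatsuba \cite{AK}, developed further by Lewis and Montgomery \cite{LM} and Brownawell \cite{Brownawell}. They iterated systems of power sums to build $p$-adic forms that have no nontrivial zero and very many variables. We use an inhomogeneous variant, which has a short proof through the modulus-amplifying polynomials of Toda \cite{Toda} and Beigel and Tarui \cite{BT}. The use of a polynomial that is nonconstant on every line goes back to Behrend \cite{Behrend} over the reals, and appears over finite fields in the affine extractors of DeVos and Gabizon \cite{DG}.

\subsection{Discrepancy and sparse hitting sets}

The same polynomial answers two related questions up to logarithmic factors. Let $\disc(d,k)$ be the least $\Delta$ for which there is a coloring $\chi:\Z^d\to\{-1,1\}$ whose sum on every $k$-segment is at most $\Delta$ in absolute value. The random coloring above gives $\disc(d,k)=O(\sqrt{dk\log k})$.

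\begin{thm}\label{thm:disc}
There is an absolute constant $C$ such that, for $d\ge 4$ and $2\le k\le 2^{d-2}$,
\[
\sqrt{k/2}\le \disc(d,k)\le C(\log d)^{3/2}(\log\log d)^3\sqrt{k\log k}.
\]
The upper bound holds for all $k\ge2$.
\end{thm}

Next, let $h(d,k)$ be the infimum of the densities of periodic subsets of $\Z^d$ that meet every $k$-segment. If $p$ is a prime with $k/2<p\le k$, then the points with some coordinate divisible by $p$ form such a set, so $h(d,k)\le 2d/k$.

\begin{thm}\label{thm:hit}
There is an absolute constant $C$ such that, for $d\ge4$ and $k\ge 2$,
\[
\frac1k\le h(d,k)\le \frac{C(\log d)^2(\log\log d)^4}{k}.
\]
\end{thm}

Thus, as soon as $k$ grows faster than every power of $\log d$, we have $h(d,k)=k^{-1+o(1)}$, and also $\disc(d,k)=k^{1/2+o(1)}$ provided that $k\le 2^{d-2}$.

Unlike Theorems~\ref{thm:disc} and \ref{thm:hit}, Theorem~\ref{thm:runs} has no nearly matching lower bound. We do not improve on the bound that comes from the Hales--Jewett theorem, and the exact order of growth of $L(d)$ remains open.

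\medskip
\noindent{\bf Organization.} Section~\ref{sec:poly} constructs the polynomial $F$. Section~\ref{sec:values} shows that its values along a segment are well spread modulo a power of two. Section~\ref{sec:proofs} deduces the three theorems. In Section~\ref{sec:conclude} we discuss colorings with more colors and the limits of the method.

Throughout, $\log$ is the natural logarithm and $\nu$ is the $2$-adic valuation on $\Q$, with $\nu(0)=\infty$. A rational number $u$ is {\it integral} if $\nu(u)\ge0$, and {\it odd} if $\nu(u)=0$. A vector is integral if all its coordinates are. For integral $u$ and $u'$, we write $u\equiv u'\pmod{2^m}$ if $\nu(u-u')\ge m$.

\section{Low-degree polynomials that detect even denominators}\label{sec:poly}

We call a polynomial map $\Q^d\to\Q^m$ with integer coefficients {\it detecting} if it sends every non-integral vector to a non-integral vector. A composition of detecting maps is detecting. Our goal in this section is the following lemma.

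\begin{lem}\label{lem:poly}
For each positive integer $d$ there is a detecting polynomial $F\in\Z[y_1,\ldots,y_d]$ of degree at most $D(d)$, where $D(d)$ is a positive integer and $D(d)=O\big(\log d\,(\log\log d)^2\big)$ as $d\to\infty$.
\end{lem}

For a vector $y=(y_1,\ldots,y_d)$, write $p_e(y)=y_1^e+\cdots+y_d^e$. We first show that a few of these power sums suffice to notice an odd coordinate.

\begin{lem}\label{lem:powersums}
Suppose that $d<2^m$, and let $u\in\Q^d$ be an integral vector with at least one odd coordinate. Then $\nu(p_e(u))\le m-1$ for some $e$ with $m\le e<2m$.
\end{lem}
\begin{proof}
Let
\[
\psi(t)=\sum_{i=m}^{2m-1}\binom{2m-1}{i}t^i(1-t)^{2m-1-i}.
\]
This is an integer linear combination of $t^m,\ldots,t^{2m-1}$. Expanding $1=(t+(1-t))^{2m-1}$ shows that $1-\psi(t)$ is divisible by $(1-t)^m$ in $\Z[t]$. Hence, for integral $t$, we have $\psi(t)\equiv1\pmod{2^m}$ if $t$ is odd, and $\psi(t)\equiv 0\pmod{2^m}$ otherwise.

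It follows that $\psi(u_1)+\cdots+\psi(u_d)$ is congruent modulo $2^m$ to the number of odd coordinates of $u$. This number lies between $1$ and $2^m-1$, so the sum is nonzero modulo $2^m$. The sum is an integer linear combination of $p_m(u),\ldots,p_{2m-1}(u)$, so one of these is nonzero modulo $2^m$.
\end{proof}

\begin{cor}\label{cor:reduce}
If $d<2^m$, then the map $\Phi=(p_m,\ldots,p_{2m-1}):\Q^d\to\Q^m$ is detecting.
\end{cor}
\begin{proof}
Write a non-integral vector as $y=2^{-T}u$, where $T\ge1$ and $u$ is integral with an odd coordinate. With $e$ as in Lemma~\ref{lem:powersums}, we have $\nu(p_e(y))\le m-1-Te<0$.
\end{proof}

The map $\Phi$ reduces the number of variables exponentially at the cost of a logarithmic degree, and it remains to iterate it.

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
For $d=1$, take $F=y_1$ and $D(1)=1$. For $d=2$, take $F=y_1^2+y_1y_2+y_2^2$ and $D(2)=2$. This form is odd at every integral vector with an odd coordinate, so it is detecting by homogeneity.

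For $d\ge3$, let $m=\lceil\log_2(d+1)\rceil$, so that $m<d<2^m$. Apply the map of Corollary~\ref{cor:reduce}, followed by the polynomial already constructed in $m$ variables. The result is detecting and has degree at most
\begin{equation}\label{eq:rec}
D(d):=(2m-1)D(m).
\end{equation}
Since $2m^2\le d$ for all large $d$, induction gives $D(d)=O(d)$. Substituting this into \eqref{eq:rec} gives $D(d)=O((\log d)^2)$, and substituting once more gives the stated bound.
\end{proof}

For the rest of the paper, fix $d$, let $F$ be given by Lemma~\ref{lem:poly}, and write $D=D(d)$.

\section{Values along a segment}\label{sec:values}

Call a polynomial $P(t)=c_0+c_1t+\cdots+c_Dt^D\in\Z[t]$ {\it admissible} if $\nu(c_i)<i$ for some $i\ge1$. An admissible polynomial is nonconstant, and it remains admissible when an integer is added to it. The next lemma is the only property of $F$ that the proofs of the theorems use.

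\begin{lem}\label{lem:admissible}
If $x,v\in\Z^d$ and $v$ is primitive, then $P(t)=F(x+tv)$ is admissible.
\end{lem}
\begin{proof}
Clearly $P$ has integer coefficients and degree at most $D$. As $v$ has an odd coordinate, $x+v/2$ is not integral. Therefore $P(1/2)=\sum_i c_i2^{-i}$ is not integral, so $\nu(c_i)<i$ for some $i$. This $i$ is positive because $c_0$ is an integer.
\end{proof}

We need two statements about the values of an admissible polynomial. The first says that no residue is taken too often.

\begin{lem}\label{lem:mult}
Let $k\ge2$, $\lambda=\lceil\log_2k\rceil$, and $M=D(\lambda+1)$. If $P$ is admissible, then each residue modulo $2^M$ occurs at most $D$ times among $P(0),\ldots,P(k-1)$.
\end{lem}
\begin{proof}
Suppose that $P(j_i)\equiv c\pmod{2^M}$ for an integer $c$ and distinct $j_0,\ldots,j_D\in\{0,\ldots,k-1\}$. By Lagrange interpolation,
\[
P(t)-c=\sum_{i=0}^D\big(P(j_i)-c\big)\prod_{l\ne i}\frac{t-j_l}{j_i-j_l}.
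\]
Each difference $j_i-j_l$ has valuation at most $\lambda$. So every coefficient of $P-c$ has valuation at least $M-D\lambda=D$, which contradicts admissibility.
\end{proof}

\subsection{A residue class on which distances are preserved}

The second statement is more precise. On a suitable residue class, an admissible polynomial multiplies all $2$-adic distances by the same factor. Let $a$ be the integer with
\[
4D\le 2^a<8D.
\]

\begin{lem}\label{lem:disc}
If $P$ is admissible, then there are integers $j_0$ and $\sigma$, with $0\le j_0<2^a$ and $0\le\sigma\le4D$, such that
\[
\nu\big(P(j)-P(j')\big)=\sigma+\nu(j-j')
\]
for all distinct integers $j,j'$ that are congruent to $j_0$ modulo $2^a$.
\end{lem}
\begin{proof}
Extend $\nu$ to a real-valued valuation on a splitting field of the derivative $P'$, and write $P'(t)=c\prod_\rho(t-\rho)$. There are fewer than $D$ roots $\rho$, counted with multiplicity.

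Let $\gamma$ be the least valuation of a coefficient of $P'$. If $\nu(c_i)<i$, then $\nu(ic_i)<2i$, so $\gamma\le2D$. By Gauss's lemma, $\gamma=\nu(c)+\sum_\rho\min(0,\nu(\rho))$. For an integer $j$, we have $\nu(j-\rho)=\nu(\rho)$ if $\nu(\rho)<0$, and $\nu(j-\rho)\ge0$ otherwise. Hence
\begin{equation}\label{eq:deriv}
\nu(P'(j))=\gamma+\sum_\rho\max\big(0,\nu(j-\rho)\big).
\end{equation}

{\bf Step 1: Choosing the class.} Choose $j_0$ uniformly at random from $\{0,\ldots,2^a-1\}$. For a root $\rho$ and an integer $i$ with $0\le i<a$, the integers $j$ with $\nu(j-\rho)>i$ lie in a single class modulo $2^{i+1}$. So $\nu(j_0-\rho)>i$ with probability at most $2^{-i-1}$.

Taking $i=a-2$, the probability that some root satisfies $\nu(j_0-\rho)>a-2$ is less than $D2^{1-a}\le1/2$. Let $X$ be the number of pairs $(\rho,i)$ with $0\le i<a$ and $\nu(j_0-\rho)>i$. Then $\E X<D$, so $X>2D$ with probability less than $1/2$. We may therefore fix $j_0$ such that $X\le2D$ and
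\begin{equation}\label{eq:far}
\nu(j_0-\rho)\le a-2\qquad\text{for every root }\rho.
\end{equation}
For this $j_0$, the sum in \eqref{eq:deriv} is at most $X$. So $P'(j_0)$ is a nonzero integer whose valuation $\sigma$ is at most $4D$.

{\bf Step 2: The linear term dominates.} Write
\[
P'(j_0+t)=P'(j_0)\prod_\rho\Big(1+\frac{t}{j_0-\rho}\Big)=P'(j_0)\sum_{n\ge0}b_nt^n.
\]
Here $b_0=1$, and $\nu(b_n)\ge-n(a-2)$ by \eqref{eq:far}. Integrating, we find for distinct $t,t'\in2^a\Z$ that
\[
\frac{P(j_0+t)-P(j_0+t')}{t-t'}=P'(j_0)\Big(1+\sum_{n\ge1}\frac{b_n}{n+1}\sum_{i=0}^nt^i(t')^{n-i}\Big).
\]
The term with index $n\ge1$ has valuation at least $-n(a-2)-\nu(n+1)+na=2n-\nu(n+1)>0$. So the right side has valuation $\sigma$, as required.
\end{proof}

We number binary digits from position $0$, starting with the least significant one.

\begin{cor}\label{cor:digits}
Let $w\ge1$, $k\ge2^{a+w}$, and $M=4D+a+w$. If $P$ is admissible, then there is an integer $s$ with $a\le s\le a+4D$ such that every binary string of length $w$ appears in positions $s,\ldots,s+w-1$ of one of the residues $P(0),\ldots,P(k-1)$ modulo $2^M$. In particular, at least $2^w$ of these residues are distinct.
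\end{cor}
\begin{proof}
Take $j_0$ and $\sigma$ from Lemma~\ref{lem:disc}, and let $s=\sigma+a$. The $2^w$ integers $j_0+2^ai$ with $0\le i<2^w$ lie in $\{0,\ldots,k-1\}$. The values of $P$ at these integers agree modulo $2^s$ and are pairwise distinct modulo $2^{s+w}$. Since $s+w\le M$, the claim follows.
\end{proof}

\section{Colorings and hitting sets}\label{sec:proofs}

All three constructions pull back a coloring or a subset of $\Z/2^M\Z$ through $F$, so they have period $2^M$ in each coordinate. The sequence $P(0),\ldots,P(k-1)$ modulo $2^M$ depends only on the coefficients of $P$ modulo $2^M$. Hence admissible polynomials give rise to at most $2^{M(D+1)}$ such sequences. By Lemma~\ref{lem:admissible}, these include the sequence of values of $F$ on every $k$-segment.

\begin{proof}[Proof of Theorem~\ref{thm:runs}]
Choose $w$ with $32D^2\le2^w<64D^2$, and set $k=2^{a+w}<512D^3$ and $M=4D+a+w$. Since $\log_2D\le D-1$, we have $a+w<9+3\log_2D\le3D+6$. Therefore $M<13D$ and $M(D+1)<26D^2$.

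Let $\chi$ be a uniformly random two-coloring of $\Z/2^M\Z$. By Corollary~\ref{cor:digits}, the sequence given by an admissible polynomial contains at least $2^w$ distinct residues, so it is monochromatic with probability at most $2^{1-2^w}$. The probability that some such sequence is monochromatic is at most
\[
2^{26D^2}\cdot2^{1-32D^2}<1.
\]
Fix $\chi$ for which none is. The coloring $x\mapsto\chi(F(x)\bmod2^M)$ then has no monochromatic $k$-segment. So $L(d)<512D^3$, and the theorem follows from Lemma~\ref{lem:poly}.
\end{proof}

For Theorem~\ref{thm:hit}, we use a set defined by a pattern of digits, as in the progression-free sets of Erd\H{o}s and Tur\'an \cite{ET}.

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
The lower bound follows by partitioning $\Z^d$ into $k$-segments parallel to a coordinate axis. For the upper bound, we show that $h(d,k)\le80D^2/k$. This is trivial if $k<16D$, so assume that $k\ge16D>2^{a+1}$.

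Let $w\ge1$ be the largest integer with $2^{a+w}\le k$, so that $2^w>k/(16D)$, and let $M=4D+a+w$. Let $H\subseteq\Z/2^M\Z$ consist of the residues whose digits in positions $s,\ldots,s+w-1$ are all equal to $1$ for at least one $s\in\{a,\ldots,a+4D\}$. The density of $H$ is at most $(4D+1)2^{-w}\le80D^2/k$. For $0\le u<2^M$, put
\[
S_u=\{x\in\Z^d:\ (F(x)+u)\bmod2^M\in H\}.
\]
If $v$ is primitive, then $F(x+tv)+u$ is admissible. So every $S_u$ meets every $k$-segment, by Corollary~\ref{cor:digits}. Each $x\in\Z^d$ lies in $S_u$ for exactly $|H|$ values of $u$. Hence the average density of the sets $S_u$ equals the density of $H$, and one of them has density at most $80D^2/k$.
\end{proof}

The lower bound in Theorem~\ref{thm:disc} is a second moment argument in the spirit of Roth \cite{Roth}. It uses the fact that almost all vectors in high dimension are primitive.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
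{\bf Upper bound.} Let $\lambda$ and $M$ be as in Lemma~\ref{lem:mult}, and let $\chi:\Z/2^M\Z\to\{-1,1\}$ be uniformly random. Fix an admissible $P$, and let $n_z$ be the number of $j\in\{0,\ldots,k-1\}$ with $P(j)\equiv z\pmod{2^M}$. Lemma~\ref{lem:mult} gives $\sum_zn_z^2\le Dk$. By Hoeffding's inequality,
\[
\mathbb{P}\Big(\Big|\sum_zn_z\chi(z)\Big|>3\sqrt{D^3k\lambda}\Big)\le2\exp\Big(-\frac{9D^2\lambda}{2}\Big).
\]
The number of sequences to consider is at most $2^{M(D+1)}\le2^{4D^2\lambda}$. Since $5\log2<9/2$, with positive probability none of these events occurs. Composing such a $\chi$ with $F$ gives $\disc(d,k)\le3\sqrt{D^3k\lambda}$, and we apply Lemma~\ref{lem:poly}.

{\bf Lower bound.} Let $\chi:\Z^d\to\{-1,1\}$ be arbitrary. Choose $u,u'$ independently and uniformly from $\{1,\ldots,N\}^d$, and let $v=u-u'$. If $v$ is not primitive, then some prime $p\le N$ divides all its coordinates. This has probability at most $\sum_{p\le N}(1/p+1/N)^d$. By dominated convergence, this sum tends as $N\to\infty$ to
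\[
\sum_pp^{-d}\le2^{-d}+\int_2^\infty t^{-d}\,dt<2^{1-d},
\]
where we used $d\ge4$. Fix $N$ so large that $v$ is non-primitive with probability $\eta<2^{1-d}$.

Now choose $x$ uniformly from $\{1,\ldots,K\}^d$, independently of $u$ and $u'$, and let $Z=\sum_{j=0}^{k-1}\chi(x+jv)$. As $K\to\infty$, translating $x$ by a bounded vector changes its distribution by $o(1)$ in total variation. For $i\ne j$, we translate by $(j-i)u'-iv$ to obtain
\[
\E\,\chi(x+iv)\chi(x+jv)=\E_x\Big(\E_u\,\chi\big(x+(j-i)u\big)\Big)^2+o(1)\ge-o(1).
\]
Thus $\E Z^2\ge k-o(1)$. Non-primitive $v$ contribute at most $\eta k^2<k/2$ to this expectation. So, for $K$ large, some $k$-segment has $Z^2>k/2$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

With more colors, the length of the runs can be made logarithmic by an explicit coloring.

\begin{lem}
Let $m=\lceil\log_2(d+1)\rceil$. There is a coloring of $\Z^d$ with at most $2^{3m^2}$ colors that has no monochromatic $2m$-segment.
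\end{lem}
\begin{proof}
Color $x$ by $(p_m(x),\ldots,p_{2m-1}(x))$ modulo $2^{3m}$. Suppose that a $2m$-segment with difference $v$ is monochromatic. For $m\le e<2m$, the $e$th finite difference of $p_e$ along the segment is $e!\,p_e(v)$, and it must be divisible by $2^{3m}$. Since $\nu(e!)<2m$, this contradicts Lemma~\ref{lem:powersums}.
\end{proof}

The degree in Lemma~\ref{lem:poly} is optimal up to the factor $(\log\log d)^2$, by a standard argument of Chevalley--Warning type.

\begin{lem}
If there is a detecting polynomial in $d$ variables of degree at most $E$, then $d<E2^E$.
\end{lem}
\begin{proof}
Let $G$ be such a polynomial, and put $g(v)=2^E(G(v/2)-G(0))$. Then $g$ has integer coefficients, $g(0)=0$, and $g(v)\not\equiv0\pmod{2^E}$ for every nonzero $v\in\{0,1\}^d$. By Lucas's theorem, the integer-valued polynomial
\[
\prod_{i=0}^{E-1}\Big(1+\binom{g(v)}{2^i}\Big)
\]
is odd at $v=0$ and even at every other point of $\{0,1\}^d$. Its alternating sum over $\{0,1\}^d$ is therefore nonzero, so its degree is at least $d$. On the other hand, its degree is at most $E(2^E-1)$.
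\end{proof}

So a better detecting polynomial cannot lower the exponent $3$ in Theorem~\ref{thm:runs}. Two factors of $D$ come from the number of polynomials in the union bound. The third comes from using only one residue class modulo $2^a$. It could be saved if one knew that an admissible polynomial takes mostly different values on different classes. The larger question is on the other side: is $L(d)\ge(\log d)^c$ for some constant $c>0$?

\end{document}
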